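\documentclass[12pt,letterpaper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fraka}{\mathfrak{a}}
\newcommand{\frakp}{\mathfrak{p}}
\newcommand{\frakq}{\mathfrak{q}}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{conjecture}[equation]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Norm}{Norm}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Trace}{Trace}

\title{Power-free Frobenius discriminants of elliptic curves}
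\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11G05, 11N36, 11R44}

\begin{document}

\begin{abstract}
Let $E$ be an elliptic curve over $\QQ$ without complex multiplication, with Frobenius traces $a_p$. David and Jim\'enez Urroz conjectured a density for the primes $p$ at which $4p-a_p^2$ is squarefree. We prove the cubefree form of this conjecture under the generalized Riemann hypothesis (GRH). Using a recent zero-free half-plane for Dedekind zeta functions, we prove the $k$-free form for all $k\geq 9$ without GRH. We obtain similar results for $\#E(\FF_p)$. We do not settle the squarefree case, but we show under GRH that the conjectured density is attained if one allows a single square factor $\ell^2$ with $\ell$ a prime between $p^{1/4-\epsilon}$ and $p^{1/3+\epsilon}$.
\end{abstract}

\maketitle

An integer is \emph{$k$-free} if it is not divisible by the $k$-th power of any prime. Mirsky \cite{mirsky} showed that for $k\geq2$, the primes $p$ for which $p-1$ is $k$-free have density
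\[
\prod_{\ell}\left(1-\frac{1}{\ell^{k-1}(\ell-1)}\right).
\]
(The letters $p,q,\ell$ always denote primes.) In the proof, small values of $\ell$ are handled by the distribution of primes in arithmetic progressions. Large values of $\ell$ are handled by the remark that few integers are divisible by a large $k$-th power.

Now let $E$ be an elliptic curve over $\QQ$ without complex multiplication. For $p$ a prime of good reduction, with Frobenius trace $a_p$, put
\[
D_p=4p-a_p^2,\qquad n_p=\#E(\FF_p)=p+1-a_p.
\]
The integer $-D_p$ is the discriminant of the quadratic order generated by the Frobenius endomorphism. David and Jim\'enez Urroz \cite{david-urroz} conjectured that $D_p$ is squarefree with the density predicted by the Galois action on the torsion of $E$, and they proved this on average over $E$. Cojocaru \cite{cojocaru-questions} raised the corresponding question for $n_p$. For a single curve, both parts of Mirsky's argument weaken. The Chebotarev density theorem has to be applied to fields whose degree grows rapidly with $\ell$. Moreover, as far as anyone can prove, one value of $D_p$ or $n_p$ might be shared by nearly $x^{1/2}$ primes $p\leq x$.

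The main result of this paper is that the predicted density is correct for cubefree values. Under GRH, for every such $E$ and every $k\geq3$, the primes for which $D_p$ is $k$-free have the predicted density, and this density is positive (Theorem~\ref{T:discriminant}). For $n_p$ we get the predicted density when $k\geq4$, and at least $59\%$ of it when $k=3$ (Theorem~\ref{T:order}). The arguments work with any zero-free half-plane for Dedekind zeta functions. The one recently obtained by Liu \cite{liu} removes GRH at the cost of replacing the exponents $3$ and $4$ by $9$ and $13$.

The proof for $D_p$ rests on a comparison of two number fields of degree $\ell^2+\ell$. One is the field of definition of a cyclic subgroup of $E$ of order $\ell^2$, and the other is that of an ordered pair of distinct subgroups of order $\ell$. They have the same number of degree one primes above an unramified prime $p$ unless $\ell^2\mid D_p$. Subtracting their prime ideal theorems yields, under GRH,
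\[
\#\{x<p\leq 2x:\ \ell^2\mid D_p\}\ll \frac{x}{\ell^2\log x}+\ell x^{1/2}.
\]
The theorem of Lagarias and Odlyzko \cite{lagarias-odlyzko}, applied directly to the group $\PGL_2(\ZZ/\ell^2\ZZ)$, has $\ell^4\log x$ in place of the last factor $\ell$. The refinement of Murty, Murty, and Saradha \cite{mms}, which also assumes Artin's holomorphy conjecture, has $\ell^2\log x$.

We fall short of the squarefree conjecture itself. The displayed bound controls the primes $\ell$ up to about $p^{1/4}$, and a separate argument with Frobenius fields controls those beyond $p^{1/3+\epsilon}$. Under GRH, this reduces the conjecture to the exclusion of a single square factor from the range in between (Theorem~\ref{T:squarefree}).

We know of no earlier lower bound, under GRH alone, for the number of $k$-free values of $D_p$ or $n_p$ for a given curve without complex multiplication. The closest results are the following. Akhtari, David, Hahn, and Thompson \cite{adht} showed that the predicted squarefree densities are upper bounds, and that they are correct on average. Cojocaru determined the density of squarefree $n_p$ for curves with complex multiplication \cite{cojocaru-cm}, and treated other curves by adding Artin's conjecture and a pair correlation conjecture to GRH (see \cite{cojocaru-questions,adht}). Cojocaru and Duke \cite{cojocaru-duke} found under GRH the density of the primes at which Frobenius generates the full endomorphism ring; this concerns only those square factors $\ell^2$ of $D_p$ for which Frobenius is a scalar modulo $\ell$. Our division of the primes $\ell$ into ranges follows Hooley \cite{hooley}.

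\section{Zeta functions and permutation characters}

For $1/2\leq\theta<1$, let $\mathrm{Z}(\theta)$ denote the statement that no Dedekind zeta function has a zero with $\Real(s)>\theta$. By GRH we mean $\mathrm{Z}(1/2)$.

\begin{theorem}[Liu]\label{T:Liu}
The statement $\mathrm{Z}(7/8)$ holds.
\end{theorem}

This is contained in the main theorem of the preprint \cite{liu}, which builds on the corresponding result for Dirichlet $L$-functions \cite{openai} and on the proof of $\mathrm{Z}(31/32)$ by Cureton and Thorner \cite{cureton-thorner}. We use it only to supply a value of $\theta$. For the rest of this section, assume $\mathrm{Z}(\theta)$.

Let $\Gamma$ be a finite group. For a finite $\Gamma$-set $X$, let $\chi_X(g)$ be the number of fixed points of $g$ on $X$. For a function $f$ on $\Gamma$, let $\mu(f)$ be its mean value, so that $\mu(\chi_X)$ is the number of orbits of $X$. Call $f$ \emph{admissible} if it can be written as $\sum_i c_i\chi_{X_i}$ with $c_i\in\QQ$, and in that case put
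\[
\|f\|=\inf\sum_i|c_i|\,\#X_i,
\]
the infimum being over all such expressions. Since $\chi_X\chi_Y=\chi_{X\times Y}$, we have $\|f_1f_2\|\leq\|f_1\|\,\|f_2\|$. This norm is a variant of the Littlewood complexity of Bella\"iche \cite{bellaiche}. We use permutation characters in place of irreducible ones, so that Artin's conjecture is not needed.

The next lemma is a standard application of the explicit formula. As in \cite{zywina}, a smooth weight saves a factor of $\log x$, which matters when $k=3$.

\begin{lemma}\label{L:explicit}
Let $w$ be a smooth function with compact support in $(0,\infty)$. Let $L/\QQ$ be a finite Galois extension with group $\Gamma$, unramified at the primes not dividing the positive integer $R$. Then for $f$ admissible and $x\geq2$,
\[
\sum_{p\nmid R}f(\Frob_p)\,w(p/x)\log p
=\mu(f)\,x\int_0^\infty w(t)\,dt+O\bigl(\|f\|\,x^\theta\log(2R\,\#\Gamma)\bigr),
\]
where the implied constant depends only on $w$.
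\end{lemma}

\begin{proof}
By linearity, it suffices to treat $f=\chi_{\Gamma/H}$ with $\nu=[\Gamma:H]$ in place of $\|f\|$. Let $M=L^H$, with discriminant $d_M$ and von Mangoldt function $\Lambda_M$. The Mellin transform $\widetilde w(s)=\int_0^\infty w(t)t^{s-1}\,dt$ is entire and decays rapidly in vertical strips, and
\[
\sum_{\fraka}\Lambda_M(\fraka)\,w(\Norm(\fraka)/x)
=-\frac1{2\pi i}\int_{\Real(s)=2}\frac{\zeta_M'}{\zeta_M}(s)\,\widetilde w(s)x^s\,ds .
\]
Move the contour to $\Real(s)=-1/2$. The pole at $s=1$ gives the main term, and the trivial zero at $s=0$ gives $O(\nu)$. The number of nontrivial zeroes with imaginary part in $[t,t+1]$ is $O(\log|d_M|+\nu\log(|t|+2))$ by \cite[Lemma~5.4]{lagarias-odlyzko}. By the functional equation, the same bound holds for $(\zeta_M'/\zeta_M)(-1/2+it)$. Hence the nontrivial zeroes and the new integral contribute $O(x^\theta(\log|d_M|+\nu))$. By \cite[Proposition~6]{serre-chebotarev},
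\[
\frac{\log|d_M|}{\nu}\leq\frac{\log|d_L|}{\#\Gamma}\leq\log R+\log\#\Gamma .
\]

For each prime power $p^j$, the ideals of norm $p^j$ contribute at most $\nu\log p$ to $\sum\Lambda_M(\fraka)$. We may thus discard the terms with $j\geq2$ or $p\mid R$ at a cost of $O(\nu x^{1/2}+\nu\log R)$. For $p\nmid R$, the number of ideals of norm $p$ is $\chi_{\Gamma/H}(\Frob_p)$.
\end{proof}

We write $p\sim x$ to mean $x<p\leq2x$.

\begin{cor}\label{C:majorant}
With notation as in Lemma~\ref{L:explicit}, suppose that $f\geq0$ on $\Gamma$. Then for every $\eta>0$,
\[
\#\{p\sim x:\ p\nmid R,\ f(\Frob_p)\geq1\}
\leq(1+\eta)\mu(f)\frac{x}{\log x}+O_\eta\left(\|f\|\,x^\theta\,\frac{\log(2R\,\#\Gamma)}{\log x}\right).
\]
\end{cor}

\begin{proof}
Choose $w\geq0$ with $w\geq1$ on $[1,2]$ and $\int w\leq1+\eta$.
\end{proof}

\section{Division fields and power-free values}

From now on, fix an elliptic curve $E$ over $\QQ$ without complex multiplication, of conductor $N$. Implied constants may depend on $E$, $k$, and $\theta$, and $x$ is always taken to be large.

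Let $G\subseteq\GL_2(\widehat\ZZ)$ be the image of the Galois action on the torsion of $E$, equipped with its Haar probability measure. Its reduction modulo $m$ is $G(m)=\Gal(\QQ(E[m])/\QQ)$. By Serre's theorem \cite{serre-open}, $G$ is open. We may therefore fix a multiple $m_E$ of $6N$ such that
\begin{equation}\label{eq:product}
G=G_0\times\prod_{\ell\nmid m_E}\GL_2(\ZZ_\ell),\qquad G_0\subseteq\prod_{\ell\mid m_E}\GL_2(\ZZ_\ell).
\end{equation}
The field $\QQ(E[m])$ has degree at most $m^4$ and is unramified outside $mN$. So if $\mathrm{Z}(\theta)$ holds, $m\leq x$, and $f\geq0$ is admissible on $G(m)$, then Corollary~\ref{C:majorant} gives
\begin{equation}\label{eq:majorant}
\#\{p\sim x:\ f(\Frob_p)\geq1\}\leq(1+\eta)\mu(f)\frac{x}{\log x}+O_\eta(\|f\|\,x^\theta).
\end{equation}

For a $2\times2$ matrix $g$, put
\[
D(g)=4\det(g)-\Trace(g)^2,\qquad n(g)=\det(1-g).
\]
Let $b$ stand for either $D$ or $n$. Then $b_p\equiv b(\Frob_p)\pmod m$ for $p\nmid mN$. Let $c_k(b;y)$ be the measure of the set of $g\in G$ such that $\ell^k\nmid b(g)$ for all $\ell\leq y$. As $y\to\infty$, this decreases to a limit $c_k(b)$. For fixed $y$, the Chebotarev density theorem gives
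\begin{equation}\label{eq:small}
\#\{p\sim x:\ \ell^k\nmid b_p\text{ for all }\ell\leq y\}=(c_k(b;y)+o(1))\frac{x}{\log x}.
\end{equation}

\begin{conjecture}\label{conj:main}
For $k\geq2$, the primes $p$ for which $b_p$ is $k$-free have natural density $c_k(b)$.
\end{conjecture}

For $k=2$, this is the conjecture of \cite{david-urroz,adht}. By \eqref{eq:small}, the upper density is at most $c_k(b)$, so the problem is to bound the number of $p$ for which $\ell^k\mid b_p$ with $\ell>y$. It suffices to count the primes $p\sim x$ and then sum over dyadic intervals. For the largest $\ell$, we use nothing about $E$ except the Hasse bound.

\begin{lemma}\label{L:large}
Let $k\geq3$ and $\alpha>0$. For $z\geq x^\alpha$,
\[
\#\{p\sim x:\ \ell^k\mid b_p\text{ for some }\ell>z\}\ll_\alpha\frac{x^{3/2}}{z^{k-1}(\log x)^2}+x^{9/10}.
\]
\end{lemma}

\begin{proof}
We have $|a_p|\leq3x^{1/2}$ and $1\leq b_p\leq8x$. Fix the value $a$ of $a_p$. The condition $\ell^k\mid b_p$ then places $p$ in one residue class modulo $\ell^k$, namely $a^2/4$ if $b=D$ and $a-1$ if $b=n$.

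If $\ell^k\leq x^{9/10}$, this class contains $O(x/(\ell^k\log x))$ primes $p\sim x$ by the Brun--Titchmarsh inequality. (It contains none if it is not coprime to $\ell$.) The sum of these bounds over primes $\ell>z$ is $O(x/(z^{k-1}\log z\log x))$.

The number of positive integers up to $8x$ divisible by some $\ell^k>x^{9/10}$ is
\[
\ll x\cdot x^{-\frac{9(k-1)}{10k}}\leq x^{2/5},
\]
and the pair $(a,b_p)$ determines $p$. Summing both estimates over $a$ proves the lemma.
\end{proof}

We will use the cutoffs
\begin{equation}\label{eq:cutoffs}
\lambda=(\log x)^{-1/(2k)},\qquad z_2=\lambda x^{(1-\theta)/2},\qquad z_3=\lambda x^{(1-\theta)/3}.
\end{equation}
For $j=2,3$, Chebyshev's bound gives
\begin{equation}\label{eq:error sum}
\sum_{\ell\leq z_j}\ell^{j-1}x^\theta\ll\frac{z_j^jx^\theta}{\log x}=\lambda^j\frac{x}{\log x}=o\left(\frac{x}{\log x}\right).
\end{equation}
If $(k-1)(1-\theta)\geq j/2$, then $k\geq3$ and $z_j^{k-1}\geq(x/\log x)^{1/2}$. In that case Lemma~\ref{L:large} gives
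\begin{equation}\label{eq:large}
\#\{p\sim x:\ \ell^k\mid b_p\text{ for some }\ell>z_j\}\ll\frac{x}{(\log x)^{3/2}}.
\end{equation}

\section{The case of the discriminant}

In this section we prove the following theorem.

\begin{theorem}\label{T:discriminant}
Let $E$ be an elliptic curve over $\QQ$ without complex multiplication. Assume $\mathrm{Z}(\theta)$, and let $k\geq1+1/(1-\theta)$ be an integer. Then $c_k(D)>0$, and
\[
\#\{p\leq x:\ p\nmid N,\ 4p-a_p^2\text{ is $k$-free}\}=(c_k(D)+o(1))\frac{x}{\log x}.
\]
In particular, this holds for all $k\geq3$ under GRH, and for all $k\geq9$ by Theorem~\ref{T:Liu}.
\end{theorem}

We need a function of small norm which detects the condition $\ell^2\mid D(g)$. For $\ell$ odd, let $X=\PP^1(\ZZ/\ell^2\ZZ)$, and let $Y$ be the set of ordered pairs of distinct points of $\PP^1(\FF_\ell)$. Each of these is a transitive $\GL_2(\ZZ/\ell^2\ZZ)$-set with $\ell^2+\ell$ elements.

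\begin{lemma}\label{L:fixed points}
If $g\in\GL_2(\ZZ/\ell^2\ZZ)$ is not a scalar modulo $\ell$, then
\[
\chi_X(g)-\chi_Y(g)=
\begin{cases}
\ell&\text{if }D(g)\equiv0\pmod{\ell^2},\\
0&\text{otherwise.}
\end{cases}
\]
\end{lemma}

\begin{proof}
Put $t=\Trace(g)$ and $\delta=\det(g)$. Since $g$ is not a scalar modulo $\ell$, it has a cyclic vector. After conjugation, we may thus assume that $g(u,v)=(v,-\delta u+tv)$. A line fixed by $g$ then has a unique generator of the form $(1,\xi)$, and the condition on $\xi$ is $\xi^2-t\xi+\delta=0$. Completing the square, we see that $\chi_X(g)$ is the number of square roots of $-D(g)$ modulo $\ell^2$. In the same way, $\chi_Y(g)=r(r-1)$, where $r$ is the number of square roots of $-D(g)$ modulo $\ell$.

If $\ell\nmid D(g)$, then $r\in\{0,2\}$, and Hensel's lemma gives $\chi_X(g)=r=r(r-1)$. If $\ell\mid D(g)$, then $r=1$ and $\chi_Y(g)=0$. In this case $-D(g)$ has $\ell$ square roots modulo $\ell^2$ if $\ell^2\mid D(g)$, and none otherwise.
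\end{proof}

\begin{lemma}\label{L:square divisor}
Assume $\mathrm{Z}(\theta)$. For $\ell\nmid m_E$ with $\ell\leq x^{1/2}$,
\[
\#\{p\sim x:\ \ell^2\mid D_p\}\ll\frac{x}{\ell^2\log x}+\ell x^\theta .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:product}, $G(\ell^2)=\GL_2(\ZZ/\ell^2\ZZ)$. Let this group act on $W=\PGL_2(\FF_\ell)$ by left translation. Then $\chi_W/\#W$ is the characteristic function of the matrices which are scalar modulo $\ell$. Put
\[
f=\frac{\chi_X-\chi_Y}{\ell}+(\ell+2)\frac{\chi_W}{\#W}.
\]
If $g$ is scalar modulo $\ell$, then $f(g)\geq-(\ell+1)+(\ell+2)=1$. For all other $g$, Lemma~\ref{L:fixed points} shows that $f(g)$ is $1$ if $\ell^2\mid D(g)$ and $0$ if not. Since $X$ and $Y$ are transitive, the first term of $f$ has mean zero, and so
\begin{equation}\label{eq:mean}
\mu(f)=\frac{\ell+2}{\ell^3-\ell}\leq\frac{3}{\ell^2},\qquad\|f\|\leq3\ell+4.
\end{equation}
Now apply \eqref{eq:majorant} with $\eta=1$.
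\end{proof}

To deduce Theorem~\ref{T:discriminant}, fix $y>m_E$. By Lemma~\ref{L:square divisor} and \eqref{eq:error sum} with $j=2$,
\begin{equation}\label{eq:middle}
\#\{p\sim x:\ \ell^2\mid D_p\text{ for some }\ell\in(y,z_2]\}\ll\left(\frac1y+o(1)\right)\frac{x}{\log x}.
\end{equation}
The hypothesis on $k$ says that $(k-1)(1-\theta)\geq1$, so \eqref{eq:large} applies with $j=2$. Together with \eqref{eq:small}, these estimates give
\[
\#\{p\sim x:\ D_p\text{ is $k$-free}\}=\bigl(c_k(D;y)+O(1/y)+o(1)\bigr)\frac{x}{\log x}.
\]
Letting $x\to\infty$ and then $y\to\infty$ yields the asymptotic formula.

It remains to check that $c_k(D)>0$. Complex conjugation has trace $0$ and determinant $-1$, so the value of $D$ on it is $-4$, which is $k$-free. Hence the set of $g\in G_0$ with $\ell^k\nmid D(g)$ for all $\ell\mid m_E$ is nonempty. Being open, it has some measure $c_0>0$. For $\ell\nmid m_E$, the condition $\ell^k\mid D(g)$ has measure at most $3/\ell^2$ by \eqref{eq:mean}. By \eqref{eq:product},
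\begin{equation}\label{eq:positive}
c_k(D)\geq c_0\prod_{\ell\nmid m_E}\left(1-\frac3{\ell^2}\right)>0.
\end{equation}
This completes the proof of Theorem~\ref{T:discriminant}.

\begin{remark}
The sets $X$ and $Y$ correspond to the modular curve $X_0(\ell^2)$ and the split Cartan curve of level $\ell$. It is classical that these curves are isomorphic, although not as covers of the $j$-line. Lemma~\ref{L:fixed points} compares their fibers above one value of $j$.
\end{remark}

\section{The case of the group order}

For $n_p$, the function which detects a square factor has norm about $\ell^2$ instead of $\ell$. We recover part of this loss by discarding, for $\ell$ in a suitable range, all $p$ with $\ell\mid n_p$.

\begin{theorem}\label{T:order}
Let $E$ be an elliptic curve over $\QQ$ without complex multiplication, and assume $\mathrm{Z}(\theta)$. Let $S_k$ be the set of primes $p\nmid N$ for which $\#E(\FF_p)$ is $k$-free.
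\begin{enumerate}
\item[(a)] If $k\geq1+3/(2-2\theta)$, then $S_k$ has density $c_k(n)$. This covers $k\geq4$ under GRH, and $k\geq13$ by Theorem~\ref{T:Liu}.
\item[(b)] If $k\geq1+1/(1-\theta)$, then $S_k$ has lower density at least $(1-\log\frac32)\,c_k(n)$. This covers $k\geq3$ under GRH, and $k\geq9$ by Theorem~\ref{T:Liu}.
\end{enumerate}
In both cases, $c_k(n)>0$ as soon as $S_k$ contains one prime not dividing $m_E$.
\end{theorem}

\begin{proof}
Let $g\in\GL_2(\ZZ_\ell)$, and let $u,v\leq\infty$ be the valuations of the elementary divisors of $1-g$. Then $g$ fixes exactly $\ell^{\min(u,j)+\min(v,j)}$ vectors in $(\ZZ/\ell^j\ZZ)^2$. Consequently,
\begin{equation}\label{eq:vectors}
\ell^j\mid n(g)\quad\Longleftrightarrow\quad g\text{ fixes at least $\ell^j$ vectors in }(\ZZ/\ell^j\ZZ)^2.
\end{equation}

For $\ell\nmid m_E$, the group $G(\ell^2)$ has three orbits on $E[\ell^2]$. The function $\chi_{E[\ell^2]}/\ell^2$ therefore has mean $3/\ell^2$ and norm at most $\ell^2$. By \eqref{eq:vectors}, it is at least $1$ when $\ell^2\mid n(g)$. For $\ell\leq x^{1/2}$, \eqref{eq:majorant} now gives
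\[
\#\{p\sim x:\ \ell^2\mid n_p\}\ll\frac{x}{\ell^2\log x}+\ell^2x^\theta .
\]
Fix $y>m_E$. By \eqref{eq:error sum} with $j=3$,
\begin{equation}\label{eq:middle order}
\#\{p\sim x:\ \ell^2\mid n_p\text{ for some }\ell\in(y,z_3]\}\ll\left(\frac1y+o(1)\right)\frac{x}{\log x}.
\end{equation}
In case (a), \eqref{eq:large} applies with $j=3$. Combining it with \eqref{eq:small} and \eqref{eq:middle order} and letting $y\to\infty$ proves (a).

In case (b), \eqref{eq:large} applies with $j=2$, and we must account for $z_3<\ell\leq z_2$. Put $m=\prod_{q\leq y}q^k$. Let $\phi$ be the characteristic function of the set of $g\in G(m)$ with $q^k\nmid n(g)$ for all $q\leq y$, so that $\mu(\phi)=c_k(n;y)$. By \eqref{eq:vectors}, $\phi$ is a rational-valued class function whose value at $g$ depends only on the subgroup generated by $g$. By Artin's induction theorem \cite[\S13.1]{serre-representations}, any such function is admissible.

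For $z_3<\ell\leq z_2$ and $x$ large, we have $m\ell\leq x$ and $G(m\ell)=G(m)\times\GL_2(\FF_\ell)$. On this group, put
\[
f_\ell=\phi\cdot\frac{\chi_{E[\ell]\setminus\{0\}}}{\ell-1},\qquad\text{so that}\qquad
\mu(f_\ell)=\frac{c_k(n;y)}{\ell-1},\quad\|f_\ell\|\leq(\ell+1)\|\phi\|.
\]
This function is nonnegative, and it is at least $1$ when $\phi(g)=1$ and $\ell\mid n(g)$. By Mertens's theorem,
\[
\sum_{z_3<\ell\leq z_2}\frac1{\ell-1}=\log\frac32+o(1).
\]
Sum \eqref{eq:majorant} over these $\ell$, using \eqref{eq:error sum} with $j=2$. For fixed $y$ and $\eta$, we find that the number of $p\sim x$ with $\phi(\Frob_p)=1$ for which $n_p$ has a prime factor in $(z_3,z_2]$ is at most
\[
\left((1+\eta)\,c_k(n;y)\log\frac32+o(1)\right)\frac{x}{\log x}.
\]
Remove these primes, and those counted in \eqref{eq:middle order} and \eqref{eq:large}, from the set counted in \eqref{eq:small}. All of the remaining primes lie in $S_k$. Letting $x\to\infty$, then $\eta\to0$, then $y\to\infty$ proves (b).

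Finally, suppose that $p\in S_k$ does not divide $m_E$. The image $g\in G_0$ of a Frobenius element at $p$ satisfies $\ell^k\nmid n(g)$ for all $\ell\mid m_E$. For $\ell\nmid m_E$, we saw above that the condition $\ell^2\mid n(g)$ has measure at most $3/\ell^2$. Hence $c_k(n)>0$ as in \eqref{eq:positive}.
\end{proof}

\begin{remark}
The last hypothesis cannot simply be dropped. If $E$ has a rational point of order $8$, then $c_3(n)=0$.
\end{remark}

\section{Notes on the squarefree case}

Lemma~\ref{L:large} has no useful analogue for $k=2$. In its place, we use the fact that a large square factor of $D_p$ forces the Frobenius field $K_p=\QQ(\sqrt{-D_p})$ to have small discriminant. Throughout this section we assume GRH and take $\theta=1/2$.

\begin{theorem}\label{T:squarefree}
Assume GRH, and fix $0<\epsilon<1/10$. Let $S$ be the set of primes $p\nmid N$ such that either $D_p$ is squarefree, or
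\begin{equation}\label{eq:window}
D_p=d\ell^2\quad\text{with $d$ squarefree,}\quad\ell\nmid d,\quad p^{1/4-\epsilon}<\ell<p^{1/3+\epsilon}.
\end{equation}
Then $S$ has density $c_2(D)$. Consequently, Conjecture~\ref{conj:main} holds for $b=D$ and $k=2$ if and only if the primes satisfying \eqref{eq:window} have density zero.
\end{theorem}

We first bound the number of primes with a given Frobenius field. The idea of combining a division field of $E$ with a ray class field of the Frobenius field is due to Lang and Trotter \cite{lang-trotter}. It was applied to upper bounds by Cojocaru and David \cite{cojocaru-david} and by Zywina \cite{zywina}, who obtained the exponent $4/5$. The passage to the stabilizer of a line comes from \cite{mms}.

\begin{lemma}\label{L:fields}
Let $K$ be an imaginary quadratic field with $|d_K|\leq x^{1/3}$ and class number $h$. Then
\[
\#\{p\sim x:\ K_p=K\}\ll x^{3/4}h^{-1/2},
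\]
where the implied constant does not depend on $K$.
\end{lemma}

\begin{proof}
Put $Q=x^{1/4}h^{-1/2}$. Since $h\ll|d_K|^{1/2}\log|d_K|$, we have $Q\geq x^{1/8}$. Apply Lemma~\ref{L:explicit} to the regular character of $\Gal(K/\QQ)$, with $Q$ in place of $x$ and with $w\geq0$ nonzero and supported in $(1,2)$. The main term has order $Q$ and the error is $O(Q^{1/2}\log x)$, so some prime $q\sim Q$ splits in $K$. As $x$ is large, $q\nmid m_E$.

Let $\frakq$ be a prime of $K$ above $q$, and let $\Cl_\frakq$ be the ray class group modulo $\frakq$. Its order is at least $h(q-1)/6$. Let
\[
\iota:\FF_q^\times=(\mathcal O_K/\frakq)^\times\to\Cl_\frakq
\]
send the class of $u$ to the class of the ideal $(u)$. Let $L$ be the compositum of $\QQ(E[q])$ and the ray class field of $K$ modulo $q\mathcal O_K$. It is Galois over $\QQ$, of degree at most $2hq^6$, and unramified outside $R=qN|d_K|$. Put $\Gamma=\Gal(L/\QQ)$ and $\Gamma_K=\Gal(L/K)$, and note that $\log(2R\,\#\Gamma)\ll\log x$.

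Let $\rho:\Gamma_K\to\Cl_\frakq$ be the surjection sending $\Frob_\frakp$ to the class of $\frakp$. Fix a line $C\subset E[q]$. Let $B\subseteq\Gamma_K$ be its stabilizer, and let $\kappa:B\to\FF_q^\times$ give the action on $C$. Define
\[
\psi:B\to\Cl_\frakq,\qquad\psi(g)=\rho(g)\,\iota(\kappa(g))^{-1},\qquad H=\ker(\psi).
\]

We claim that $[\Gamma:B]=2(q+1)$ and that $\psi$ is surjective. The image of $\Gamma_K$ in $\GL_2(\FF_q)$ has index at most $2$, so it contains the perfect group $\SL_2(\FF_q)$. The commutator subgroup $\Gamma_K'$ therefore maps onto $\SL_2(\FF_q)$. In particular it is transitive on lines, so $[\Gamma_K:B]=q+1$ and $\Gamma_K=\Gamma_K'B$. Since $\rho$ is trivial on $\Gamma_K'$, we get
\[
\rho(B)=\Cl_\frakq,\qquad\psi(B\cap\Gamma_K')=\iota(\FF_q^\times).
\]
As $\psi$ and $\rho$ agree modulo $\iota(\FF_q^\times)$, the claim follows.

Now suppose that $p\sim x$ and $K_p=K$; note that $p\nmid R$. The element $\pi=(a_p+\sqrt{-D_p})/2$ of $\mathcal O_K$ generates a prime $\frakp$ of norm $p$. A Frobenius element $g\in\Gamma_K$ at $\frakp$ is also a Frobenius element at $p$, and $\rho(g)=\iota(\pi\bmod\frakq)$. The characteristic polynomial of $g$ on $E[q]$ is $T^2-a_pT+p$, so $\pi\bmod\frakq$ is an eigenvalue. Conjugating $g$ within $\Gamma_K$, which does not change $\rho(g)$, we may arrange that $C$ is an eigenline for this eigenvalue. Then $g\in H$.

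Since $H$ is normal in $B$, every element of $H$ fixes the $\#\Cl_\frakq$ points of $B/H\subseteq\Gamma/H$. The function $f=\chi_{\Gamma/H}/\#\Cl_\frakq$ thus satisfies $f(\Frob_p)\geq1$ for all of the primes being counted. Moreover,
\[
\mu(f)\leq\frac{6}{h(q-1)},\qquad\|f\|\leq2(q+1).
\]
By Corollary~\ref{C:majorant}, the number of these primes is $O(x/(hq)+qx^{1/2})=O(x^{3/4}h^{-1/2})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:squarefree}]
Fix $y>m_E$, and let $T_y$ be the set of primes $p\nmid N$ with $\ell^2\nmid D_p$ for all $\ell\leq y$. It has density $c_2(D;y)$ and contains all but finitely many elements of $S$. It thus suffices to show that $T_y\setminus S$ has upper density $O(1/y)$.

Define $z_2$ by \eqref{eq:cutoffs} with $k=3$, so that $z_2=x^{1/4}(\log x)^{-1/6}$. For $p\sim x$, write $D_p=de^2$ with $d$ squarefree and $e\geq1$. Consider the following conditions.
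\begin{enumerate}
\item[(i)] We have $\ell^2\mid D_p$ for some $\ell\in(y,z_2]$.
\item[(ii)] We have $\ell^3\mid D_p$ for some $\ell>z_2$.
\item[(iii)] We have $e\geq x^{1/3+\epsilon}$.
\end{enumerate}
Suppose that $p\in T_y$ satisfies none of them. Then every prime factor of $e$ exceeds $z_2$, while $e<x^{1/3+\epsilon}<z_2^2$. Hence either $e=1$, or $e$ is a prime in $(z_2,x^{1/3+\epsilon})$, which does not divide $d$ because (ii) fails. In both cases $p\in S$.

By \eqref{eq:middle}, condition (i) holds for $O((1/y+o(1))x/\log x)$ primes $p\sim x$. By \eqref{eq:large} with $k=3$ and $j=2$, condition (ii) holds for $o(x/\log x)$ of them. Condition (iii) implies that $|d_{K_p}|\leq4d\leq32x^{1/3-2\epsilon}$. By Lemma~\ref{L:fields} and Siegel's bound $h\gg_\epsilon|d_K|^{1/2-2\epsilon}$, the number of primes $p\sim x$ satisfying (iii) is
\[
\ll_\epsilon x^{3/4}\sum_{r\leq32x^{1/3-2\epsilon}}r^{-1/4+\epsilon}
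\ll x^{3/4+(1/3-2\epsilon)(3/4+\epsilon)}\leq x^{1-\epsilon}.
\]
This proves the theorem.
\end{proof}

\begin{remark}
We do not know how to exclude \eqref{eq:window}. Summed over $\ell\leq z$, the error in Lemma~\ref{L:square divisor} exceeds $x/\log x$ once $z$ is much larger than $x^{1/4}$. Summed over $|d_K|\leq x/z^2$, the bound in Lemma~\ref{L:fields} does so once $z\leq x^{1/3}$. In particular, our results do not show that $D_p$ is squarefree for infinitely many $p$.
\end{remark}

\end{document}
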